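\documentclass[english]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{babel}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{say}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\upX}{\tilde{X}}
\newcommand{\barX}{\overline{X}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Aut}{Aut}

\title[Quasi-projective universal covers]{A simpler proof of the classification of quasi-projective universal covers}
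\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q30, 14E30, 14F35}
\keywords{universal cover, abundance, Albanese morphism}

\begin{document}

\begin{abstract}
Assuming abundance, Claudon, H\"oring and Koll\'ar showed that a quasi-projective universal cover of a normal, projective variety is the product of an affine space and a projective variety. We give a simpler proof of their theorem.
\end{abstract}

\maketitle

\section{Introduction}

Iitaka asked whether a projective manifold uniformized by $\C^n$ is an \'etale quotient of an Abelian variety. Nakayama \cite[Thm.1.4]{Nak99} proved this when the canonical class is semi-ample. Claudon, H\"oring and Koll\'ar then determined all quasi-projective universal covers \cite[Thm.1.1]{CHK}. The aim of this note is a simpler proof of their result, under the same hypothesis.

\begin{theorem}\label{main}
Suppose that abundance holds for smooth varieties (\ref{abund}). Let $X$ be a normal, projective variety over $\C$ with universal cover $\upX$. Each of the following conditions implies the other two.
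\begin{enumerate}
\item $\upX$ is biholomorphic to a quasi-projective variety.
\item Some finite, \'etale, Galois cover of $X$ is a holomorphic fiber bundle with simply connected fiber over an Abelian variety.
\item $\upX$ is biholomorphic to $\C^m\times F$ for some $m\geq 0$ and some simply connected, projective variety $F$.
\end{enumerate}
\end{theorem}

Here (\ref{main}.3) $\Rightarrow$ (\ref{main}.1) is trivial and (\ref{main}.2) $\Rightarrow$ (\ref{main}.3) is Grauert's Oka principle (\ref{grauert}). For the remaining implication one shows first that $\pi_1(X)$ is almost abelian (has an abelian subgroup of finite index), and then that the Albanese morphism of a finite cover is a fiber bundle. Both halves have been revisited since \cite{CHK}.

$\bullet$ Koll\'ar and Pardon \cite[Thm.20]{KP12} extended the second half to semialgebraic covers and aspherical targets, using proper homotopy theory.

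$\bullet$ Claudon and H\"oring \cite[Prop.1.4]{CH13} reduced the first half to Campana's abelianity conjecture. Recent preprints of OpenAI give proofs of that conjecture \cite{OAIa}, of the semialgebraic analog of (\ref{main}) as a consequence \cite{OAIb}, and of abundance \cite{OAIc}. These remove the hypothesis from (\ref{main}), by much harder arguments.

We use none of these results. To state the first half, fix a group $\Gamma$. A {\it $\Gamma$-cover} is a connected, \'etale, Galois cover $\upX\to X$ such that $X$ is a nonempty, reduced, projective scheme, $\upX$ is biholomorphic to a quasi-projective scheme, and the Galois group is a finite index subgroup of $\Gamma$.

\begin{proposition}\label{group}
Let $\upX\to X$ be a $\Gamma$-cover of the least possible dimension. Then $X$ is smooth and $K_X$ is nef. If $K_X$ is semi-ample, then a finite, \'etale cover of $X$ is an Abelian variety, and so $\Gamma$ is almost abelian.
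\end{proposition}

Abundance is needed only to supply the semi-ampleness, in the following form.

\begin{conjecture}\label{abund}
On a smooth, projective variety, a nef canonical class is semi-ample.
\end{conjecture}

The second half is unconditional.

\begin{theorem}\label{bundle}
Let $\alpha:X\to A$ be a morphism from a normal, projective variety to an Abelian variety with universal cover $\C^m$. If $X\times_A\C^m$ is connected and biholomorphic to a quasi-projective variety, then $\alpha$ is a holomorphic fiber bundle.
\end{theorem}

\begin{say}[What is simplified]
In \cite{CHK} the Iitaka fibration is studied by means of the Beauville--Bogomolov decomposition in families, the topology of torus bundles, relative Shafarevich maps, and Koll\'ar's structure theorem for Abelian fibrations with generically large fundamental group \cite[5.9 and 6.3]{Kol93}. We replace these by two observations. First, negative plurisubharmonic functions on $\upX$ are constant. After a finite cover, this makes the Albanese morphism detect the image in $\Gamma$ of the fundamental group of a fiber, up to a finite group. Second, the compact fibers that are left over are homogeneous, hence Abelian varieties, and the centers of symmetry of an ample line bundle on them form a smaller $\Gamma$-cover. The one theorem we add to the toolkit is the invariant cycle theorem, in degree $1$.

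For (\ref{bundle}), a dimension bound with a short homological proof (\ref{duality}) takes the place of the topological section of \cite{KP12}. It also replaces the induction in \cite{CHK}, which uses the theorems of Kawamata \cite{Kaw81}, Kobayashi--Ochiai and de~Cataldo--Migliorini.
\end{say}

\begin{say}[What is borrowed]
From \cite{CHK} we take the division into two halves, the choice of a smallest example, the use of parameter spaces to produce invariant subvarieties, and the final appeal to Kobayashi--Ochiai. Our treatment of extremal contractions, in particular (\ref{birational}), is a shortened version of theirs \cite[2.5--2.6]{CHK}. Passing to the space of fibers in the proof of (\ref{bundle}) follows \cite{CHK,KP12}, and a different reduction to torus fibers appears in \cite{CH13}. The use of Liouville's theorem on period maps and of the Albanese morphism is familiar for torus fibrations; compare \cite{Nak99b,CZ04}. Lemma \ref{duality} is a form of Milnor's duality \cite{Mil68}; see \cite{LMW20} for related results.

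The theorems that we quote are stated in Section \ref{aux}. No statement of \cite{CHK} is used without proof.
\end{say}

\section{Invariant subvarieties of quasi-projective covers}

In (\ref{hilb})--(\ref{birational}), $X$ is a normal, projective variety and $\pi:\upX\to X$ is a connected, \'etale, Galois cover with group $\Gamma$. We assume that $\upX$ is Zariski open in a projective variety $\barX$. The words {\it algebraic} and {\it constructible} refer to this structure, and {\it invariant} means $\Gamma$-invariant. A {\it fibration} is a surjective morphism with connected fibers onto a normal, projective variety.

Although $\Gamma$ acts only holomorphically, it respects two algebraic constructions. The Zariski closure of a constructible set is its Euclidean closure, so it is invariant if the set is. The open subscheme $\Hilb(\upX)\subset\Hilb(\barX)$ of subschemes contained in $\upX$ is the Douady space of $\upX$, so $\Gamma$ acts holomorphically on it and on its universal family.

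\begin{lemma}\label{hilb}
Let $g:X\to Z$ be a fibration. Call the connected components of the general fibers of $g\pi$ the {\rm lifted fibers}, and assume that they are compact. Then they belong to an invariant irreducible component $V$ of $\Hilb(\upX)_{\rm red}$ with $\dim V=\dim Z$. The universal family
$$
V\stackrel{q}{\longleftarrow}U\stackrel{e}{\longrightarrow}\upX
$$
has the following properties.
\begin{enumerate}
\item A holomorphic map on $\upX$ that is constant on each lifted fiber is constant on every member $U_v$.
\item $U$ is a variety and $e$ is birational.
\item If $K\subset\upX$ is compact, then so is $\{v\in V: U_v\subset K\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a smooth, dense, Zariski open $Z^0\subset Z$ over which $g$ is flat, has normal fibers and is topologically locally trivial \cite[5.1]{Ver76}. Its preimage $\upX^0\subset\upX$ is connected. So the lifted fibers over $Z^0$ are the fibers of a flat, proper map $\upX^0\to V^0$, where $V^0$ is a connected covering space of $Z^0$. Each lifted fiber is integral with trivial normal bundle, hence $\Hilb(\upX)$ has a tangent space of dimension $\dim Z$ there. The injection $V^0\to\Hilb(\upX)$ is therefore an open embedding for the Euclidean topology. Its image lies in a unique irreducible component $V$, which is invariant since $V^0$ is.

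The integral members form a Zariski open set $V'$ with $V^0\subset V'\subset V$. By flatness, $U$ and $U\times_VU$ are integral. For a map $\psi$ as in (1), the equality $\psi(x)=\psi(y)$ holds on the open part of $U\times_VU$ lying over $V^0$, hence everywhere. This proves (1). Taking $\psi=g\pi$, we see that an integral member that meets $\upX^0$ is contained in a lifted fiber, and so equals it. Thus each point of $\upX^0$ lies on exactly one member from $V'$, which gives (2).

Finally, the set in (3) is closed in the projective variety $\overline V\subset\Hilb(\barX)$, because in a flat family meeting the open set $\barX\setminus K$ is an open condition.
\end{proof}

Let $L$ be an ample line bundle on $\barX$, and $H$ the pull-back to $\upX$ of an ample line bundle on $X$. Both are ample on every compact subspace of $\upX$. The first is algebraic and the second is invariant. The next lemma shows that a condition on $H$ is enough to bound degrees with respect to $L$.

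\begin{lemma}\label{isom}
In the situation of (\ref{hilb}), assume that $e$ is an isomorphism, and let $F$ be a fiber of $q:\upX\to V$. Consider the isomorphisms $\phi$ from $F$ onto a fiber of $q$ such that $c_1(\phi^*H)=c_1(H|_F)$ in $H^2(F,\Q)$. They form a reduced scheme $I$ of finite type over $V$, on which $\Gamma$ acts holomorphically by $\phi\mapsto\gamma\circ\phi$.
\end{lemma}

\begin{proof}
The condition on $c_1$ is invariant and locally constant. It therefore defines an invariant union $I$ of connected components of $\Isom_V(F\times V,\upX)_{\rm red}$. For the polarization $H|_F\boxtimes L$, the graph of $\phi:F\to U_v$ has Hilbert polynomial
$$
\chi\bigl(F,(H|_F\otimes\phi^*L)^k\bigr)=\chi\bigl(U_v,(H\otimes L)^k\bigr),
$$
since the Euler characteristic of a line bundle depends only on its numerical class. The right side is independent of $v$ by flatness. So $I$ is of finite type.
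\end{proof}

Birational contractions are a second source of invariant subvarieties.

\begin{lemma}\label{birational}
Let $X$ be smooth and $g:X\to Z$ a birational extremal contraction (\ref{mori}), with exceptional set $\Ex(g)$. Then $\pi^{-1}\Ex(g)$ contains a nonempty, invariant, closed, algebraic subset.
\end{lemma}

\begin{proof}
By (\ref{mori}.1), $\pi$ is trivial over every fiber of $g$. So $\pi^{-1}\Ex(g)$ is the union of the compact curves in $\upX$ on which the pull-back of an ample class of $Z$ has degree $0$. This condition is locally constant on the Chow varieties of curves, hence $\pi^{-1}\Ex(g)$ is a countable union of closed algebraic subvarieties. By Baire's theorem, each of its irreducible components is algebraic. We need one with a finite orbit.

Set $n=\dim X$. Let $E$ be a component of $\Ex(g)$ of largest dimension $n-c$, and set $s=\dim g(E)$. Applying (\ref{mori}.2) at a general point of $E$ gives $n-2c-s\geq 0$. Cut $X$ by the preimages of $s$ general hyperplane sections of $Z$ and by $n-2c-s$ general hyperplane sections of $X$. We get a smooth variety $Y$ of dimension $2c$. The cycle $G=E\cap Y$ is nonzero of dimension $c$, and $g(G)$ is finite. Since $\dim(\Ex(g)\cap Y)\leq c$, we have $\dim Y\times_ZY=2c$. Thus $(G\cdot E)_X=(G\cdot G)_Y\neq0$ by (\ref{index}).

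Lift $G$ to a compact cycle $\tilde G$ in $\upX$. Then $\tilde G\cdot\tilde E\neq0$ for some irreducible component $\tilde E$ of $\pi^{-1}(E)$. As $H_{2c}(\upX,\Q)$ is finite dimensional, it is spanned by cycles in one compact set $K$. Every translate $\gamma\tilde E$ pairs nontrivially with this group, so it meets $K$. The components of an analytic set are locally finite, hence there are only finitely many translates.
\end{proof}

For a free abelian group, topology bounds invariant subvarieties from below.

\begin{lemma}\label{duality}
Let $W$ be a nonempty, reduced, quasi-projective scheme on which $\Z^{2m}$ acts holomorphically, freely and properly discontinuously, with compact quotient. Then $\dim W\geq m$. If $\dim W=m$, then $H_j(W,k)=0$ for all $j>0$ and all fields $k$.
\end{lemma}

\begin{proof}
Triangulate the quotient. The chains of $W$ then form a finite complex $C$ of finitely generated free modules over the Laurent polynomial ring $R=k[\Z^{2m}]$, and $\Hom_R(C,R)$ computes $H^*_c(W,k)$. The ring $R$ is regular and its maximal ideals have height $2m$. So, for a nonzero module $M$ of finite length, $\Ext^i_R(M,R)\neq0$ exactly when $i=2m$. Each $H_j(W,k)$ has finite length, being finite dimensional. The universal coefficient spectral sequence therefore gives
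$$
H_c^{j+2m}(W,k)\cong\Ext_R^{2m}\bigl(H_j(W,k),R\bigr).
$$
Hence $H_j(W,k)\neq0$ implies $j+2m\leq2\dim W$. Both claims follow.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Proposition \ref{group}]
We may assume that the Galois group of $\pi:\upX\to X$ is $\Gamma$. We are also free to replace $\Gamma$ by a finite index subgroup and $X$ by the corresponding cover. Minimality is used in the following form.
\begin{enumerate}
\item[$(*)$] If $\Gamma$ acts holomorphically, freely and properly discontinuously on a nonempty, reduced, quasi-projective scheme $W$, with projective quotient, then $\dim W\geq\dim X$.
\end{enumerate}
Indeed, a connected component of $W$, with its stabilizer, gives a $\Gamma$-cover.

\smallskip
{\it Step 1: Invariant subsets.}
By Chow's theorem, $(*)$ applies to the closure of any nonempty, invariant, constructible subset of $\upX$. Thus $\Sing\upX$ is empty and $\upX$ is irreducible. A constructible set and its complement cannot both be dense, so
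\begin{enumerate}
\item[$(**)$] the only invariant constructible subsets of $\upX$ are $\emptyset$ and $\upX$.
\end{enumerate}

Let $g:X\to Z$ be a fibration with compact lifted fibers, and apply (\ref{hilb}). The points of $\upX$ with exactly one preimage under $e$ form a nonempty, invariant, constructible set. So $e$ is bijective, hence an isomorphism by Zariski's main theorem. Applying $(**)$ to the smooth locus of $q$, we see that the lifted fibers are among the fibers of a {\it smooth}, projective, equivariant morphism
\begin{equation}\label{smooth}
q:\upX\to V,\qquad \dim V=\dim Z.
\end{equation}

\smallskip
{\it Step 2: Extremal contractions.}
Suppose that $K_X$ is not nef and take $g:X\to Z$ as in (\ref{mori}). By (\ref{birational}) and $(**)$, $g$ is not birational, so $\dim Z<\dim X$. By (\ref{mori}.1), $\upX$ is the pull-back of a Galois cover $\tilde Z\to Z$ with group $\Gamma$. In particular the lifted fibers are compact, and we obtain \eqref{smooth}. By (\ref{hilb}.1) there is a continuous, equivariant map $V\to\tilde Z$, so $\Gamma$ acts freely and properly discontinuously on $V$. The smooth map $X\to V/\Gamma$ defines an injective holomorphic map from the compact manifold $V/\Gamma$ to $\Hilb(X)$. Hence $V/\Gamma$ is projective, and $V$ violates $(*)$. Therefore $K_X$ is nef.

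\smallskip
{\it Step 3: Monodromy of the Iitaka fibration.}
From now on $K_X$ is semi-ample. Let $f:X\to Y$ be the fibration it defines. Choose a smooth, dense, Zariski open $Y^0\subset Y$ over which $f$ is smooth, with preimages $X^0$ and $\upX^0$. A fiber $F$ over $Y^0$ has torsion canonical class, so the image $N$ of $\pi_1(F)$ in $\Gamma$ is almost abelian by (\ref{beauville}). It is normal in $\Gamma$, because $\pi_1(X^0)\to\Gamma$ is onto. Being finitely generated, $N$ has a characteristic, free abelian subgroup $M$ of finite index. We claim that $\Gamma$ acts on $M$ by conjugation through a finite group.

Let $T\to Y^0$ be the cover with group $\Gamma/N$. Then $\upX^0/M\to T$ is a smooth, proper family with connected fibers $F_t$, polarized by $H$, and $\Gamma$ acts on this polarized family. The cover $\upX^0\to\upX^0/M$ is connected over each $F_t$. So a nonzero $\xi\in\Hom(M,\R)$ gives a flat family of nonzero classes in $H^1(F_t,\R)$. By (\ref{psh}), $-\|\xi\|_t^{-2}$ pulls back to a negative plurisubharmonic function on $\upX^0$. Such a function extends across nowhere dense analytic subsets, first to $\upX$ and then to a smooth compactification. It is therefore constant. Thus the norm $\|\ \|_t$ on $\Hom(M,\R)$ does not depend on $t$, and so it is $\Gamma$-invariant. A linear group that preserves a norm and a lattice is finite, which proves the claim.

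Replace $\Gamma$ by the centralizer $\Gamma'$ of $M$. This replaces $f$ by a Stein factorization and $N$ by $N\cap\Gamma'\supset M$. So we may assume that $M$ is central in $\Gamma$.

The transfer homomorphism $\nu:N\to M$ is then $x\mapsto x^{[N:M]}$. It has finite kernel and is invariant under conjugation by $\Gamma$. So $\pi_1(F)\to N\to M$ is a monodromy invariant class in $H^1(F,M\otimes\Q)$. By (\ref{deligne}) it comes from $X$, hence from $\Alb(X)$. Consequently, if a connected submanifold of $F$ is contracted by the Albanese morphism, its fundamental group maps into the finite group $\ker\nu$. It follows that the Stein factorization $g:X\to Z$ of
$$
(f,\alb):X\to Y\times\Alb(X)
$$
has compact lifted fibers.

\smallskip
{\it Step 4: Centers of symmetry.}
We show that $\dim Z=\dim X$. Consider $q:\upX\to V$ as in \eqref{smooth}. Let $D$ be a lifted fiber; by adjunction $K_D$ is torsion. Let $I$ be the scheme that (\ref{isom}) attaches to $D$, and fix $x\in D$. The set $\{\phi(x):\phi\in I\}$ is nonempty, constructible and invariant, so it is all of $\upX$. Thus every fiber of $q$ is isomorphic to $D$, and the fiber of $I$ over $q(D)$ is an algebraic group acting transitively on $D$. By (\ref{torus}), all fibers of $q$ are Abelian varieties.

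For $p\in\upX$, let $\iota_p$ be the inversion of the fiber through $p$, with $p$ as origin. Set
$$
W=\{p\in\upX:\ \iota_p^*H\cong H\ \text{on the fiber through } p\}.
$$
This set is invariant since $H$ is. Locally on $V$, choose a holomorphic section as origin and write $t_p$ for translation by $p$. As $H$ is ample on the fibers, $\lambda(p)=t_p^*H\otimes H^{-1}$ is an isogeny onto the dual family of Abelian varieties. Since $\iota_p=t_{2p}\circ\iota_0$, the set $W$ is given by the equation
$$
\lambda(2p)=\iota_0^*H\otimes H^{-1}.
$$
So $W$ is the preimage of a holomorphic section under an isogeny. It is thus a closed submanifold of $\upX$, and $W\to V$ is a finite, \'etale cover. By the Riemann existence theorem \cite[XII.5.1]{SGA1}, $W$ has a quasi-projective structure (not necessarily induced from $\upX$). Also $W/\Gamma\subset X$ is projective. Now $(*)$ gives $\dim Z=\dim W\geq\dim X$.

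\smallskip
{\it Step 5: The base is a point.}
By Step 4, $\alb$ is generically finite on a general fiber $F$ of $f$. So $F$ is an Abelian variety by (\ref{torus}), and for suitable origins $F\to\Alb(X)$ is a homomorphism with finite kernel. By Poincar\'e reducibility there is a morphism $a:X\to F$ whose restriction to $F$ is multiplication by some $k\geq1$. Let $X'$ be the connected component of the finite, \'etale cover
$$
\{(x,b)\in X\times F:\ a(x)=kb\}\to X
$$
that contains the diagonal copy $F'$ of $F$. Let $X'\to Y'\to Y$ be the Stein factorization. Then $F'$ is a smooth fiber of $X'\to Y'$ over a smooth point, and the second projection maps it isomorphically onto $F$. Hence $X'\to Y'\times F$ is birational. Therefore $\kappa(Y')=\kappa(X')=\kappa(X)=\dim Y'$, and $Y'$ is of general type.

Suppose that $\dim Y>0$. A connected component $\upX'$ of $\upX\times_XX'$ is finite and \'etale over $\upX$, hence algebraic over it. By (\ref{KO}) the map $\upX'\to Y'$ is algebraic, and so is $\upX'\to Y$. The fibers of $f\pi:\upX\to Y$ are therefore constructible. They are also invariant, contrary to $(**)$. Thus $Y$ is a point and $X=F$ is an Abelian variety.
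\end{proof}

\begin{proof}[Proof of Theorem \ref{bundle}]
Set $\upX=X\times_A\C^m$ and $\Gamma=\pi_1(A)\cong\Z^{2m}$. The map $\tilde\alpha:\upX\to\C^m$ is proper, so (\ref{hilb}) applies to the Stein factorization of $\alpha$, and $\dim V\leq m$. By (\ref{hilb}.1), $\tilde\alpha e=hq$ for a continuous, equivariant map $h:V\to\C^m$. By (\ref{hilb}.3), $h$ is proper. Hence (\ref{duality}) applies to $V$ and to all its nonempty, invariant, closed, algebraic subsets. We conclude that $\dim V=m$, that $V$ is acyclic over every field, and that $V$ is the only such subset. In particular $V$ is smooth. It contains no compact curve, since on a quasi-projective variety such a curve has nonzero rational homology class.

As $h$ and $q$ are proper, so is $e$. Its fibers are compact subvarieties of $V$, hence finite. Since $e$ is birational and $\upX$ is normal, $e$ is an isomorphism. Thus $\tilde\alpha$ factors as
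$$
\upX\stackrel{q}{\longrightarrow}V\stackrel{h}{\longrightarrow}\C^m.
$$
Over a dense, Zariski open subset of $V$ the map $q$ has local sections, so $h$ is holomorphic there, and hence everywhere by continuity. The fibers of $h$ are compact, hence finite. Since $V$ is acyclic, the finite map $V/\Gamma\to A$ induces an isomorphism on $H_{2m}(\ ,\mathbb F_p)$ for every prime $p$. So its degree is $1$ and $h$ is biholomorphic.

It remains to see that $q$ is locally trivial. Fix a fiber $F$ and take $I\to V$ as in (\ref{isom}). Its image is nonempty, constructible and invariant, hence dense. By generic smoothness, the smooth locus of $I\to V$ is nonempty. The image of this locus is Zariski open and invariant, hence equal to $V$. So every point of $V$ has a neighborhood $B$ over which $I$ has a holomorphic section. Such a section is an isomorphism $F\times B\cong q^{-1}(B)$ over $B$.
\end{proof}

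\begin{proof}[Proof of Theorem \ref{main}]
Assume (\ref{main}.1) and set $\Gamma=\pi_1(X)$. Then $\Gamma$-covers exist, so $\Gamma$ is almost abelian by (\ref{group}) and (\ref{abund}). Let $X'\to X$ correspond to a normal, free abelian subgroup of finite index. By (\ref{albanese}) there is a morphism $\alpha:X'\to A$ to an Abelian variety that is an isomorphism on $\pi_1$. Then $\upX=X'\times_A\C^m$, so $\alpha$ is a fiber bundle by (\ref{bundle}). Since $\pi_2(A)=0$, the homotopy sequence shows that the fiber is connected and simply connected. This is (\ref{main}.2).

Given a bundle $X'\to A$ as in (\ref{main}.2), with fiber $F$, its pull-back to $\C^m$ is $\C^m\times F$ by (\ref{grauert}). This is a simply connected cover of $X$, and $F$ is normal and projective since $X'$ is. So (\ref{main}.3) holds, and it implies (\ref{main}.1).
\end{proof}

The preprint version of \cite[Thm.1.4]{CHK} states (\ref{bundle}) for every cover $\tilde A\to A$ without positive dimensional compact subvarieties. Theorem \ref{main} involves only the universal cover of $A$. For other covers some further hypothesis is needed.

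\begin{example}
Let $E=\C/\Z[i]$ and $A=E\times E$. The kernel of $\pi_1(A)\to\Z[i]$, $(a,b)\mapsto a-\bar b$, is generated by the complex basis $(1,1)$, $(-i,i)$ of $\C^2$. So the corresponding cover is $\tilde A\cong(\C^*)^2$. The preimage of $X=E\times\{0\}$ in $\tilde A$ is biholomorphic to $\C$, but $X\to A$ is not surjective.
\end{example}

\section{Auxiliary results}\label{aux}

We first state the theorems quoted above, and then prove three small lemmas.

\begin{theorem}\label{mori}
Let $X$ be a smooth, projective variety such that $K_X$ is not nef. Then $X$ has an {\rm extremal contraction}, that is, a fibration $g:X\to Z$ that contracts exactly the curves in a $K_X$-negative extremal ray \cite[Thm.3.7]{KM98}. Every such $g$ has the following properties.
\begin{enumerate}
\item $\pi_1(X)\to\pi_1(Z)$ is an isomorphism \cite[Thm.1.2]{Tak03}.
\item If $g$ is birational and $F$ is a positive dimensional irreducible component of a fiber, then $\dim\Ex(g)+\dim F\geq\dim X$ (the Ionescu--Wi\'sniewski inequality \cite[Thm.1.1]{Wis91}).
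\end{enumerate}
\end{theorem}

\begin{theorem}\label{index} \cite[Thm.2.4.1]{dCM02}
Let $Y\to Z$ be a morphism of projective varieties, with $Y$ smooth and $\dim Y=\dim Y\times_ZY=2c$. If $G$ is a nonzero $c$-dimensional algebraic cycle on $Y$ whose support has finite image in $Z$, then $(-1)^c(G\cdot G)>0$.
\end{theorem}

\begin{theorem}\label{beauville} \cite[Thm.2]{Bea83}
A projective manifold with torsion canonical class has almost abelian fundamental group.
\end{theorem}

\begin{theorem}\label{deligne} \cite[II, 4.1.1]{Del}
Let $f:X\to Y$ be a fibration with $X$ smooth and projective. Let $Y^0$ be a smooth, dense, Zariski open subset over which $f$ is smooth, and $F$ a fiber over $Y^0$. Then every $\pi_1(Y^0)$-invariant class in $H^1(F,\Q)$ is the restriction of a class in $H^1(X,\Q)$.
\end{theorem}

\begin{theorem}\label{KO} \cite[Thm.2]{KO75}
Let $S$ be Zariski open in a projective manifold $\overline S$, and let $Y$ be a projective variety of general type. A holomorphic map $S\to Y$ that has rank $\dim Y$ somewhere extends meromorphically to $\overline S$. Hence, by Chow's theorem, it is algebraic.
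\end{theorem}

\begin{theorem}\label{grauert} \cite[Satz 6]{Gra58}
A holomorphic fiber bundle over $\C^m$ whose structure group is a complex Lie group is trivial. This applies to bundles with projective fiber $F$, since $\Aut(F)$ is such a group.
\end{theorem}

The first lemma is the fact that the imaginary part of a period matrix is pluriharmonic, in the form needed in Step 3.

\begin{lemma}\label{psh}
Let $(F_t)_{t\in T}$ be a smooth, proper, holomorphic family of polarized projective manifolds over a complex manifold. There are norms $\|\ \|_t$ on $H^1(F_t,\R)$, depending only on the polarized fiber, such that $t\mapsto-\|\xi\|_t^{-2}$ is plurisubharmonic for every flat family of nonzero classes $\xi$.
\end{lemma}

\begin{proof}
Locally on $T$, identify all the $H^1(F_t,\R)$ with one vector space $P$. The polarization gives a constant symplectic form $Q$ on $P$. The subspaces $P_t^{1,0}\subset P_\C$ vary holomorphically, and $iQ(\omega,\bar\omega)$ is positive definite on them. Let $\|\xi\|_t$ be the norm of the functional $Q(\ ,\xi)$ on $P_t^{1,0}$. It is continuous in $t$, and
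$$
\|\xi\|_t^{-2}=\min\bigl\{iQ(\omega,\bar\omega):\ \omega\in P_t^{1,0},\ Q(\omega,\xi)=1\bigr\}.
$$
Choose a Lagrangian subspace $\Lambda\subset P$ containing $\xi$. By positivity, $P_\C=P_t^{1,0}\oplus\Lambda_\C$. So, for each $\eta\in P_\C$ with $Q(\eta,\xi)=1$, there is a unique $\ell(t)\in\Lambda_\C$ with $\omega(t)=\eta+\ell(t)\in P^{1,0}_t$, and $\ell$ is holomorphic. As $\eta$ varies, $\omega(t)$ runs through exactly the vectors allowed in the minimum. Since $Q(\ell,\bar\ell)=0$,
$$
iQ(\omega,\bar\omega)=iQ(\eta,\bar\eta)+2\operatorname{Re}\bigl(iQ(\ell(t),\bar\eta)\bigr)
$$
is pluriharmonic. Thus $-\|\xi\|_t^{-2}$ is a continuous supremum of pluriharmonic functions.
\end{proof}

The last two lemmas are well known.

\begin{lemma}\label{torus}
Let $F$ be a projective manifold with torsion canonical class. If $T_F$ or $\Omega^1_F$ is generated by global sections at some point, then $F$ is an Abelian variety.
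\end{lemma}

\begin{proof}
Take sections that form a basis at that point. Their determinant is a nonzero section of a torsion line bundle, so it vanishes nowhere. Thus $\Omega_F^1$ is trivial and $F\to\Alb(F)$ is \'etale.
\end{proof}

\begin{lemma}\label{albanese}
A normal, projective variety $X$ has a morphism to an Abelian variety $A$ that induces an isomorphism $H_1(X,\Z)/({\rm torsion})\cong H_1(A,\Z)$.
\end{lemma}

\begin{proof}
Let $\mu:Y\to X$ be a projective resolution. Its fibers are connected, so $H_1(Y,\Z)\to H_1(X,\Z)$ is onto. Over $\Q$ the kernel is a Hodge substructure, by functoriality of mixed Hodge structures \cite[III, \S8.2]{Del}. Let $A$ be the quotient of $\Alb(Y)$ by the corresponding Abelian subvariety; it has the required $H_1$. The first homology of a fiber of $\mu$ maps to zero in $H_1(A,\Z)$. So the fiber lifts to the universal cover of $A$, and is therefore mapped to a point. Since $X$ is normal, $Y\to A$ descends to $X$.
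\end{proof}

\begin{thebibliography}{OAI26a}

\bibitem[Bea83]{Bea83}
A.~Beauville.
\newblock Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle.
\newblock {\em J. Differential Geom.}, 18:755--782, 1983.

\bibitem[CZ04]{CZ04}
F.~Campana and Q.~Zhang.
\newblock Compact K\"ahler threefolds of $\pi_1$-general type.
\newblock arXiv:math/0402241, 2004.

\bibitem[CH13]{CH13}
B.~Claudon and A.~H\"oring.
\newblock Compact K\"ahler manifolds with compactifiable universal cover (with an appendix by F.~Campana).
\newblock {\em Bull. Soc. Math. France}, 141, 2013. arXiv:1205.1415.

\bibitem[CHK13]{CHK}
B.~Claudon, A.~H\"oring, and J.~Koll\'ar.
\newblock Algebraic varieties with quasi-projective universal cover.
\newblock {\em J. Reine Angew. Math.}, 679:207--221, 2013. Numbering as in the preprint arXiv:1102.2762 of February 2011.

\bibitem[dCM02]{dCM02}
M.~A. de~Cataldo and L.~Migliorini.
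\newblock The hard Lefschetz theorem and the topology of semismall maps.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 35:759--772, 2002.

\bibitem[Del]{Del}
P.~Deligne.
\newblock Th\'eorie de Hodge II, III.
\newblock {\em Publ. Math. IH\'ES}, 40:5--57, 1971, and 44:5--77, 1974.

\bibitem[Gra58]{Gra58}
H.~Grauert.
\newblock Analytische Faserungen \"uber holomorph-vollst\"andigen R\"aumen.
\newblock {\em Math. Ann.}, 135:263--273, 1958.

\bibitem[Kaw81]{Kaw81}
Y.~Kawamata.
\newblock Characterization of abelian varieties.
\newblock {\em Compositio Math.}, 43:253--276, 1981.

\bibitem[KO75]{KO75}
S.~Kobayashi and T.~Ochiai.
\newblock Meromorphic mappings onto compact complex spaces of general type.
\newblock {\em Invent. Math.}, 31:7--16, 1975.

\bibitem[Kol93]{Kol93}
J.~Koll\'ar.
\newblock Shafarevich maps and plurigenera of algebraic varieties.
\newblock {\em Invent. Math.}, 113:177--215, 1993.

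\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori.
\newblock {\em Birational geometry of algebraic varieties}.
\newblock Cambridge University Press, 1998.

\bibitem[KP12]{KP12}
J.~Koll\'ar and J.~Pardon.
\newblock Algebraic varieties with semialgebraic universal cover.
\newblock {\em J. Topol.}, 5:199--212, 2012. Numbering as in arXiv:1104.2309v2.

\bibitem[LMW20]{LMW20}
Y.~Liu, L.~Maxim, and B.~Wang.
\newblock Aspherical manifolds, Mellin transformation and a question of Bobadilla--Koll\'ar.
\newblock arXiv:2006.09295, 2020.

\bibitem[Mil68]{Mil68}
J.~Milnor.
\newblock Infinite cyclic coverings.
\newblock In {\em Conference on the Topology of Manifolds}, pages 115--133. Prindle, Weber \& Schmidt, 1968.

\bibitem[Nak99a]{Nak99}
N.~Nakayama.
\newblock Projective algebraic varieties whose universal covering spaces are biholomorphic to $\C^n$.
\newblock {\em J. Math. Soc. Japan}, 51:643--654, 1999.

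\bibitem[Nak99b]{Nak99b}
N.~Nakayama.
\newblock Compact K\"ahler manifolds whose universal covering spaces are biholomorphic to $\C^n$.
\newblock RIMS preprint, 1999.

\bibitem[OAI26a]{OAIa}
OpenAI.
\newblock The abelianity conjecture for special compact K\"ahler manifolds.
\newblock Preprint, github.com/openai/math, September 2026.

\bibitem[OAI26b]{OAIb}
OpenAI.
\newblock Semialgebraic universal covers of normal projective varieties.
\newblock Preprint, github.com/openai/math, September 2026.

\bibitem[OAI26c]{OAIc}
OpenAI.
\newblock Log abundance in characteristic zero.
\newblock Preprint, github.com/openai/math, September 2026.

\bibitem[SGA1]{SGA1}
A.~Grothendieck.
\newblock {\em Rev\^etements \'etales et groupe fondamental}.
\newblock Lecture Notes in Mathematics 224. Springer, 1971.

\bibitem[Tak03]{Tak03}
S.~Takayama.
\newblock Local simple connectedness of resolutions of log-terminal singularities.
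\newblock {\em Internat. J. Math.}, 14:825--836, 2003.

\bibitem[Ver76]{Ver76}
J.-L. Verdier.
\newblock Stratifications de Whitney et th\'eor\`eme de Bertini--Sard.
\newblock {\em Invent. Math.}, 36:295--312, 1976.

\bibitem[Wi\'s91]{Wis91}
J.~A. Wi\'sniewski.
\newblock On contractions of extremal rays of Fano manifolds.
\newblock {\em J. Reine Angew. Math.}, 417:141--157, 1991.

\end{thebibliography}

\end{document}
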